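\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Short proofs on CW type]{Short proofs of Smrekar's theorems on CW type of
inverse limits and function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of three theorems of J.~Smrekar. The first describes, up to a
looping, the inverse sequences of fibrations whose limit has CW homotopy type. The second
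decides that question by homotopy groups when these vanish above a fixed degree. The third
concerns the function space $Y^X$ when $Y$ is simply connected and $\oplus_q\pi_q(Y)$ is
finitely generated.

We obtain the second theorem without countability assumptions, and the third as an exact
criterion: for a connected CW complex $X$, the space $Y^X$ has CW homotopy type if and only
if $H^i(X;\pi_qY)$ is finitely generated whenever $i\le q$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ and $Y$ be CW complexes, and give the set $Y^X$ of maps $X\to Y$ the compact open
topology. By Milnor \cite{milnor}, this space has the homotopy type of a CW complex
(has \emph{CW type}) when $X$ is finite. Kahn \cite{kahn} allowed $X$ to have infinitely
many cells above the degree of the last nonzero homotopy group of $Y$.

In general $Y^X$ is the inverse limit of the spaces $Y^L$, where $L$ is a finite subcomplex
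of $X$. However, a limit of fibrations between spaces of CW type need not have CW type.
Dydak and Geoghegan \cite{dg} studied this failure for Postnikov towers.

Smrekar's memoir \cite{smrekar} treats both inverse limits and function spaces. Its abstract
leads with two theorems on inverse sequences, and its last chapter draws on most of the
preceding ones to prove an extension and partial converse of Kahn's theorem. We take these
three as its main results, and prove each in full without using any result of
\cite{smrekar}. We do not revisit its other topics, such as localization and exponents.

Smrekar returned to the subject in \cite{exponents,kgn,towers}. We have seen only the
abstracts of \cite{exponents,kgn} and have not been able to consult \cite{towers}. Our
comparisons of proofs are therefore with \cite{smrekar}, and we claim no priority for the
sharper statements.

\section*{Overview of results}

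In \S\ref{sec:split} we prove the splitting theorem of \cite[\S1.2]{smrekar}
(Theorem~\ref{splitting}). One half follows by interleaving two sequences, a standard device
of pro-homotopy theory \cite{eh}. In the other half the splitting map is Smrekar's. We only
shorten its verification, which needs no lifting functions.

In \S\ref{sec:bounded} we prove the theorem of \cite[\S1.5]{smrekar} on sequences with
bounded homotopy (Theorem~\ref{bounded}). The original proof climbs Whitehead towers by means
of principal open fibrations and quasitopological groups. If the higher homotopy groups are
uncountable, it reaches only the compactly generated refinement of the limit. We instead
factor the bonding maps through a CW approximation of the limit. This argument is adapted
from the Whitehead and stability theorems of shape theory; see Edwards and Geoghegan
\cite{eg}.

In \S\ref{sec:em} we give a sufficient condition for $K(G,n)^X$ to have CW type. The homotopy
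type of this space depends only on the homology of $X$. That fact is Smrekar's
(\cite[\S4.1]{smrekar}, \cite{kgn}), and its weak form is Thom's \cite{thom}. We derive the
integral and mod $p$ versions that we need from the Dold--Kan correspondence. This replaces
the transfinite inverse systems, the localization theory and the classification of spaces
$K(G,n)^{M(A,m)}$ that underlie the sufficiency proof in \cite[Chapter 5]{smrekar}.

In \S\ref{sec:main} we prove the theorem of that chapter (Theorem~\ref{main}). For necessity,
\cite{smrekar} uses the Federer spectral sequence and Zabrodsky's integral approximation,
and later passes to a connected cover of $Y$. We observe that induction through $\Omega Y$
gives access to all connected covers at once, after which one lifting argument finishes the
proof. It also shows that Smrekar's sufficient conditions are always necessary.
Sections \ref{sec:em} and \ref{sec:main} do not depend on Sections \ref{sec:split} and
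\ref{sec:bounded}.

\section*{Conventions and basic tools}

Products, subspaces and function spaces carry their ordinary topologies. An
\emph{equivalence} is a homotopy equivalence, and a \emph{fibration} is a Hurewicz fibration,
possibly not onto. We write $\map_*$ for spaces of pointed maps and $PZ$ for the space of
paths issuing from the base point of $Z$.

Let $X$ be a CW complex. A compact subset of $X$ meets finitely many cells, so the topology
of $Y^X$ is the coarsest one for which composition with each characteristic map is
continuous. Hence $\map_*(-,Y)$ turns wedges of complexes into products, and mapping cones of
cellular maps into homotopy fibres. The exponential law
$(Y^X)^I\cong Y^{X\times I}\cong(Y^I)^X$ shows that $(-)^X$ commutes with homotopy fibres, and
that the homotopy type of $Y^X$ depends only on those of $X$ and $Y$.

A space of CW type is \emph{semilocally contractible}: every point has a neighbourhood whose
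inclusion is nullhomotopic. (Pull back a contractible neighbourhood along an equivalence to
a CW complex.) Its path components are open, and any union of them has CW type.

Besides textbook material, for which we refer to \cite{hatcher}, we use four classical
theorems. They are also the starting point of \cite{smrekar}.

\begin{thm}[Milnor \cite{milnor}]
If $Y$ has CW type and $L$ is a finite complex, then $Y^L$ has CW type. Finite products of
spaces of CW type have CW type.
\end{thm}

\begin{thm}[Stasheff \cite{stasheff}; see also \cite{schon}]
The total space of a fibration over a base of CW type has CW type if and only if every fibre
does.
\end{thm}

\begin{thm}[Brown and Heath \cite{bh}]\label{coglue}
A commutative square whose horizontal maps are equivalences induces equivalences between
the homotopy fibres of its vertical maps. If the vertical maps are fibrations, the same
holds for their fibres.
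\end{thm}

\begin{thm}[Edwards and Hastings \cite{eh}; see also \cite{geoghegan}]\label{EH}
If equivalences $Z_i\to Z_i'$ commute with the bonding maps of two inverse sequences of
fibrations, then $\lim Z_i\simeq\lim Z_i'$.
\end{thm}

Commutativity up to homotopy is enough here, since homotopy lifting makes the squares
commute strictly, one after another.

\begin{lem}\label{closure}
Let $X$ be a CW complex and suppose that $Y^X$ has CW type.
\begin{enumerate}
\item[(i)] The space $(\Omega Y)^X$ has CW type.
\item[(ii)] If $F$ is the homotopy fibre of a map $Y\to B$ and $(\Omega B)^X$ has CW type,
then $F^X$ has CW type.
\end{enumerate}
\end{lem}

\begin{proof}
The space $(\Omega Y)^X$ is a fibre of the path fibration over $Y^X$. The space $F^X$ is the
homotopy fibre of $Y^X\to B^X$, so it fibres over $Y^X$ with each fibre empty or equivalent
to $(\Omega B)^X$. Stasheff's theorem gives both assertions.
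\end{proof}

\section{Splitting of inverse sequences}\label{sec:split}

In this section and the next, $\dots\to Z_2\to Z_1$ is an inverse sequence of fibrations with
limit $Z$. The projections $p_i\colon Z\to Z_i$ are then fibrations. Given $z\in Z$, we base
$Z_i$ at $z_i=p_i(z)$ and write $C\subset Z$ and $C_i\subset Z_i$ for the path components of
the base points. Path lifting gives $p_i(C)=C_i$. Every neighbourhood of $z$ contains
$p_i^{-1}(z_i)$ for all large $i$.

\begin{defn}
A \emph{splitting} of $\{Z_i\}$ into inverse sequences $\{P_i\}$ and $\{Q_i\}$ is a family of
equivalences $f_i\colon P_i\times Q_i\to Z_i$ that commute with the bonding maps up to
homotopy.
\end{defn}

\begin{thm}\label{splitting}
\begin{enumerate}
\item[(i)] If $\{Z_i\}$ splits into a sequence $\{P_i\}$ of nullhomotopic maps and a sequence
$\{Q_i\}$ of equivalences, then $Z\simeq Q_1$. Thus $Z$ has CW type if $Q_1$ does.
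\item[(ii)] Suppose that all $Z_i$ have CW type and that $Z$, or just $C$, has CW type. Then
a subsequence of $\{\Omega Z_i\}$ splits into a sequence of nullhomotopic maps and the
constant sequence $\Omega(Z,z)$.
\end{enumerate}
\end{thm}

We need one lemma for each part.

\begin{lem}\label{ladder}
Let $Z_{i+1}\xrightarrow{b_i}Q_i\xrightarrow{a_i}Z_i$ be maps such that each $a_ib_i$ is
homotopic to the bonding map and each $b_ia_{i+1}$ is an equivalence. Then $Z\simeq Q_1$.
\end{lem}

\begin{proof}
Working from the right with mapping path spaces, map the sequence
$\dots\to Q_2\to Z_2\to Q_1\to Z_1$ by equivalences to a sequence of fibrations
$\dots\to Q_2'\to Z_2'\to Q_1'\to Z_1'$. Apply Theorem~\ref{EH} to the maps $Z_i\to Z_i'$, and
to the maps $Q_i'\to Q_1'$ into a constant sequence. This gives
$Z\simeq\lim Z_i'\cong\lim Q_i'\simeq Q_1'\simeq Q_1$.
\end{proof}

\begin{lem}\label{fibres}
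Suppose that $C$ and all $Z_i$ have CW type, and let $F_i=C\cap p_i^{-1}(z_i)$. After passage
to a subsequence, all inclusions $\dots\subset F_2\subset F_1\subset C$ are nullhomotopic.
\end{lem}

\begin{proof}
Each $F_i$ is a fibre of the fibration $C\to Z_i$, so it has CW type by Stasheff's theorem.
Let $S$ be $C$ or one of the $F_i$. Some neighbourhood of $z$ in $S$ contracts in $S$, and
this neighbourhood contains $F_j$ for all large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{splitting}]
(i) Let $P_{i+1}\to P_i$ be homotopic to the constant $c_i$, let $\beta_i\colon Q_{i+1}\to Q_i$
be the bonding map, and let $g_i$ be a homotopy inverse of $f_i$. Set
$a_i=f_i(c_i,-)$ and $b_i=\beta_i\circ\pr_2\circ g_{i+1}$. Then $a_ib_i$ is homotopic to the
bonding map and $b_ia_{i+1}\simeq\beta_i$, so Lemma~\ref{ladder} applies.

(ii) Pass to the subsequence of Lemma~\ref{fibres}, and let
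$E_i=\{\gamma\in PC\mid\gamma(1)\in F_i\}$. The contractible spaces $PC$ and $PZ_i$ fibre
over $Z_i$ with fibres $E_i$ and $\Omega Z_i$. By Theorem~\ref{coglue}, composition with
$p_i$ is an equivalence $E_i\to\Omega Z_i$.

A nullhomotopy of $F_1\subset C$ provides a path $h_x$ from $z$ to $x$ that depends
continuously on $x\in F_1$. The map
\[ F_i\times\Omega C\to E_i,\qquad (x,\omega)\mapsto\omega*h_x, \]
has the homotopy inverse $\gamma\mapsto(\gamma(1),\gamma*h_{\gamma(1)}^{-1})$. The composite
equivalences $F_i\times\Omega C\to\Omega Z_i$ commute strictly with the bonding maps, and
$\Omega C=\Omega(Z,z)$.
\end{proof}

\section{Sequences with bounded homotopy}\label{sec:bounded}

\begin{defn}
An inverse sequence of groups $\{G_i\}$ is \emph{Mittag-Leffler} if, for each $i$, the image
of $G_j\to G_i$ is the same for all large $j$. Following \cite{smrekar}, we call it
\emph{injectively Mittag-Leffler} if also $\lim_jG_j\to G_i$ is injective for all large $i$.
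\end{defn}

\begin{thm}\label{bounded}
Suppose that all $Z_i$ have CW type and that, for some $N\ge1$, we have $\pi_k(Z_i,z_i)=0$
for all $k>N$ and all $i$.
\begin{enumerate}
\item[(i)] The component $C$ has CW type if and only if $\{\pi_k(Z_i,z_i)\}_i$ is injectively
Mittag-Leffler for every $k\ge1$.
\item[(ii)] It is open in $Z$ if and only if $C=p_i^{-1}(C_i)$ for some $i$, and then this
holds for all large $i$.
\end{enumerate}
\end{thm}

\begin{proof}
For compatible homomorphisms $G\to G_i$ consider the condition
\begin{equation*}\tag{$*$}
\text{each $G\to G_i$ is injective and has the same image as $G_{i+1}\to G_i$.}
\end{equation*}
It is inherited by subsequences. If it holds on a subsequence, then $G\cong\lim G_i$ and
$\{G_i\}$ is injectively Mittag-Leffler. Conversely, the stable images in a Mittag-Leffler
sequence form a sequence of surjections, so the limit maps onto each of them. Hence an
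injectively Mittag-Leffler sequence has a subsequence satisfying ($*$) with $G=\lim G_i$.

\emph{Necessity in} (i). Pass to the subsequence of Lemma~\ref{fibres} and consider the exact
sequences
\[ \pi_kF_i\to\pi_kC\to\pi_kZ_i\xrightarrow{\partial}\pi_{k-1}F_i. \]
The first arrow is trivial. So is $\pi_{k-1}F_{i+1}\to\pi_{k-1}F_i$, whence $\partial$ kills
the image of $\pi_kZ_{i+1}$. This is ($*$) for $G=\pi_kC$.

\emph{Sufficiency in} (i). Since $\lim^1$ vanishes on Mittag-Leffler sequences, the exact
sequence \cite[IX.3.1]{bk}
\[ 1\to\lim\nolimits^1\pi_{k+1}Z_i\to\pi_kZ\to\lim\pi_kZ_i\to1 \]
gives $\pi_kC\cong\lim\pi_kC_i$ for $k\ge1$. Let $W\to C$ be a pointed CW approximation, with
projections $w_i\colon W\to C_i$. Only the degrees $k\le N$ matter, so after passing to a
subsequence we have ($*$) for the maps $\pi_kW\to\pi_kC_i$ and all $k\ge1$.

Let $M_i$ be the mapping cylinder of $w_i$. The bonding maps induce maps of pairs
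$(M_{i+1},W)\to(M_i,W)$ that are the identity on $W$. As $W$ is connected, the injectivity in
($*$) makes $\pi_kM_i\to\pi_k(M_i,W)$ surjective for all $k\ge1$. Hence $\pi_k(M_i,W)=0$ for
$k>N$, and the equality of images in ($*$) shows that
\begin{equation*}\tag{$**$}
\pi_k(M_{i+1},W)\to\pi_k(M_i,W)\ \text{ is trivial for all }k\ge1.
\end{equation*}
Both statements hold at every base point of $W$.

Fix $i$. Choose a CW pair $(D,W)$ and a weak equivalence $h\colon D\to M_{i+N}$ extending the
identity of $W$. It is an equivalence, because $M_{i+N}$ has CW type. For $0\le k\le N$ let
$h_k\colon D\to M_{i+N-k}$ be $h$ followed by $k$ bonding maps. We claim that $h_k$ deforms,
relative to $W$, to a map that carries the $k$-skeleton into $W$. For $k=0$ this holds by
connectedness. Once $h_{k-1}$ has been so deformed, each $k$-cell of $D\setminus W$
represents an element of $\pi_k(M_{i+N-k+1},W)$. The next bonding map kills this element by
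($**$), and homotopy extension proves the claim for $h_k$.

The cells of dimension above $N$ meet no obstruction in $(M_i,W)$. Thus $h_N$ deforms,
relative to $W$, to a retraction $s\colon D\to W$. Composing a homotopy inverse of $h$ with
$s$ yields a map $b\colon C_{i+N}\to W$ such that $bw_{i+N}\simeq\id_W$ and $w_ib$ is
homotopic to the bonding map. Lemma~\ref{ladder}, applied to $C_N,C_{2N},\dots$, gives
$\lim C_i\simeq W$. So $\lim C_i$ is a path-connected subspace of $Z$ containing $C$.
Therefore it equals $C$, and $C\simeq W$.

(ii) If $C$ is open, it contains $p_i^{-1}(z_i)$ for all large $i$, and path lifting joins
every point of $p_i^{-1}(C_i)$ to that fibre. The converse holds because $C_i$ is open.
\end{proof}

\section{Eilenberg--MacLane targets}\label{sec:em}

From now on $X$ is a connected CW complex, of any cardinality, and $H_i=H_i(X;\ZZ)$. The
letter $G$ denotes a finitely generated abelian group. For $K(G,n)$ we take the realization
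of the simplicial group $G\otimes\tilde\ZZ[\Delta^n/\partial\Delta^n]$. Being countable, it is
a topological abelian group for the ordinary product topology \cite{realization}. It is
annihilated by $p$ if $G$ is.

\begin{defn}
The complex $X$ is \emph{$(G,n)$-small} if $H^i(X;G)$ is finitely generated for all $i\le n$.
\end{defn}

\begin{prop}\label{EM}
If $X$ is $(G,n)$-small, then $K(G,n)^X$ has CW type.
\end{prop}

We prepare the proof with two lemmas. Write $H[p]$ for the kernel of multiplication by $p$
on a group $H$.

\begin{lem}\label{algebra}
\begin{enumerate}
\item[(i)] For a prime $p$ and $a\ge1$, being $(\ZZ/p^a,n)$-small is equivalent to being
$(\ZZ/p,n)$-small.
\item[(ii)] If $X$ is $(\ZZ,n+1)$-small, then it is $(G,n)$-small for every $G$.
\item[(iii)] $X$ is $(\ZZ,n)$-small if and only if $H_i$ is finitely generated for $i<n$ and
$H_n\cong\ZZ^d\oplus H'$ with $d$ finite and $\Hom(H',\ZZ)=0$.
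\item[(iv)] $X$ is $(\ZZ/p,n)$-small if and only if $H_i/pH_i$ is finite for $i\le n$ and
$H_i[p]$ is finite for $i<n$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) use the exact sequence
\[ H^{i-1}(X;\ZZ/p^{a-1})\to H^i(X;\ZZ/p)\to H^i(X;\ZZ/p^a)\to H^i(X;\ZZ/p^{a-1}). \]
Induction on $a$ shows that if $H^i(X;\ZZ/p)$ is finite, then so are all $H^i(X;\ZZ/p^a)$.
The converse implication then follows by induction on $i$. Part (ii) follows from the
cohomology sequence of a resolution $0\to\ZZ^s\to\ZZ^t\to G\to0$.

Part (iv) and the `if' in (iii) follow from the universal coefficient theorem. For `only if',
recall that an abelian group $H$ is finitely generated when $\Hom(H,\ZZ)$ and $\Ext(H,\ZZ)$
are both countable \cite[Proposition 3F.12]{hatcher}. This settles $i<n$. A nonzero
homomorphism $H_n\to\ZZ$ splits off a summand $\ZZ$. As $\Hom(H_n,\ZZ)$ has finite rank, this
can be repeated only finitely often.
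\end{proof}

\begin{lem}\label{linear}
Let $R$ be $\ZZ$ or $\ZZ/p$, and let $A=K(R,n)$. If $X'$ is a CW complex with
$H_i(X';R)\cong H_i(X;R)$ for all $i$, then $A^{X'}\simeq A^X$.
\end{lem}

\begin{proof}
We may assume $X=|S|$ and $X'=|S'|$ for simplicial sets $S$ and $S'$. A map
$f\colon|S|\to A$ is a family of maps $f_\sigma\colon\Delta^k\to A$, for $\sigma\in S_k$,
compatible with the simplicial operators. In this way $A^{|S|}$ is a subspace of the product
of the topological $R$-modules $A^{\Delta^k}$.

Let $RS$ be the free simplicial $R$-module on $S$. A simplicial homomorphism
$\theta\colon RS\to RS'$ induces a continuous map $\theta^*\colon A^{|S'|}\to A^{|S|}$ by
\[ (\theta^*f)_\sigma=\sum_jr_jf_{\sigma_j}\qquad\text{where }\ \theta(\sigma)=\sum_jr_j\sigma_j. \]
This construction is functorial. It preserves homotopies, since a homomorphism
$R(S\times\Delta^1)\to RS'$ induces a map $A^{|S'|}\to A^{|S|\times I}\cong(A^{|S|})^I$.

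The normalized chain complexes of $RS$ and $RS'$ are free over a principal ideal domain and
have isomorphic homology, so they are chain homotopy equivalent. Under the Dold--Kan
correspondence, chain homotopic maps correspond to simplicially homotopic homomorphisms
\cite[Theorem 8.4.1]{weibel}. Hence $RS$ and $RS'$ are homotopy equivalent as simplicial
modules, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{EM}]
For $n=0$ the function space is discrete, so let $n\ge1$.

First let $G$ be $\ZZ$ or $\ZZ/p$, and set $A=K(G,n)$. For $i\ge1$ let $M(H,i)$ be the mapping
cone of a pointed cellular map $\bigvee_{J'}S^i\to\bigvee_JS^i$ that realizes a two-term free
resolution of the abelian group $H$. We take it finite if $H$ is finitely generated. By
Lemma~\ref{linear} we may replace $X$ by a wedge of such complexes, and by a wedge of spheres
if $G=\ZZ/p$. By smallness, and Lemma~\ref{algebra}(iii) if $G=\ZZ$, we may write this wedge
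as $L\vee\bigvee_\alpha M_\alpha$, where $L$ is finite and each $M_\alpha$ is an $M(H,i)$ with
\[ i\ge n\qquad\text{and}\qquad\Hom(H,\pi_iA)=0. \]
Subtracting the value at the base point on each $M_\alpha$ gives a homeomorphism
$A^X\cong A^L\times\prod_\alpha\map_*(M_\alpha,A)$. By Milnor's theorem it suffices to show
that each $\map_*(M_\alpha,A)$ is contractible.

That space is the homotopy fibre of $\prod_J\Omega^iA\to\prod_{J'}\Omega^iA$. As $i\ge n$, the
map from $\Omega^iA$ to the discrete group $\pi_iA$ is an equivalence, and so is any product
of copies of it. By Theorem~\ref{coglue} we may therefore take the homotopy fibre of
$\prod_J\pi_iA\to\prod_{J'}\pi_iA$ instead. Paths in a product of discrete spaces are
constant, so this homotopy fibre is the kernel $\Hom(H,\pi_iA)$, which is a point.

Next, $K(\ZZ/p^a,n)$ is the homotopy fibre of a map $K(\ZZ/p^{a-1},n)\to K(\ZZ/p,n+1)$. So the
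case $G=\ZZ/p^a$ follows by induction from Lemmas \ref{algebra}(i) and \ref{closure}(ii).
Finite products give the general case.
\end{proof}

\section{Postnikov targets of finite type}\label{sec:main}

Let $Y$ be a connected space of CW type which is \emph{simple}, meaning that $\pi_1Y$ acts
trivially on all homotopy groups. This includes every simply connected $Y$. Suppose that the
groups $\pi_q=\pi_qY$ are finitely generated and vanish for $q>n$. With
$\sup\emptyset=-\infty$, put
\[ r=\sup\{q\mid\pi_q\text{ is infinite}\},\qquad r_p=\sup\{q\mid\pi_q[p]\ne0\}
\quad(p\text{ prime}). \]

\begin{thm}\label{main}
For a connected CW complex $X$ the following are equivalent.
\begin{enumerate}
\item[(a)] The space $Y^X$ has CW type.
\item[(b)] The group $H^i(X;\pi_q)$ is finitely generated whenever $i\le q$.
\item[(c)] The groups $H_i=H_i(X;\ZZ)$ satisfy two conditions.
\begin{enumerate}
\item[(1*)] If $r\ne-\infty$, then $H_i$ is finitely generated for $i<r$, and
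$H_r\cong\ZZ^d\oplus H'$ with $d$ finite and $\Hom(H',\ZZ)=0$.
\item[(2)] There are finitely generated subgroups $B_i\le H_i$, for $i\le n$, with the
following properties at every prime $p$. For $i\le r_p$ the group $H_i/B_i$ is $p$-divisible.
For $i<r_p$ its localization at $p$ is the direct sum of a rational vector space and finitely
many copies of $\ZZ/p^\infty$.
\end{enumerate}
\end{enumerate}
In {\rm(2)}, the $B_i$ may be replaced by any larger finitely generated subgroups.
\end{thm}

\begin{rem}
The labels (1*) and (2) are those of \cite[Chapter 5]{smrekar}, where $X$ and $Y$ are simply
connected. It is shown there that (c) implies (a), and that (a) implies (2) together with the
weaker form of (1*) in which $r-1$ replaces $r$. Condition (1*) itself is deduced there when
$X$ is an H-cogroup, or the $(r-1)$-connected cover of $Y$ is an H-group, or $r\ge n-1$.
Theorem~\ref{main} contains all these assertions.
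\end{rem}

We need one more lemma. It uses the familiar method of killing $k$-invariants with power
maps of an H-space.

\begin{lem}\label{lift}
Let $E$ be a $(q-1)$-connected simple space of CW type, $q\ge1$. Suppose that $G=\pi_qE$ is
finitely generated and that $\bigoplus_{j>q}\pi_jE$ has finite order $m$. Let $K=K(G,q)$, and
let $\iota\colon E\to K$ induce the identity on $\pi_q$. Then there is a map $u\colon K\to E$
such that $\iota u$ is homotopic to multiplication by a power of $m$.
\end{lem}

\begin{proof}
Let $\mu\colon K\to K$ be multiplication by $m$. For a prime $p\mid m$, let $J$ be the ideal
of elements of positive degree in $H^*(K;\ZZ/p)$. This ring has finite type, and $\mu$ is the
diagonal $K\to K^m$ followed by addition. So the K\"unneth formula gives
$\mu^*x\equiv mx=0\pmod{J^2}$ for $x\in J$. Hence $(\mu^*)^bJ\subset J^{2^b}$, and $\mu^*$ is
nilpotent on $H^j(K;\ZZ/p)$ for each $j\ge1$. By the coefficient exact sequences, $\mu^*$ is
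nilpotent on $H^j(K;T)$ for every abelian group $T$ of order dividing $m$.

The Postnikov tower of $E$ is a finite tower of principal fibrations over $K$. Suppose that a
power of $\mu$ has been lifted to one stage. The obstruction to lifting it to the next lies
in such a group $H^j(K;T)$, so it vanishes after precomposition with a further power of
$\mu$. Finitely many steps produce $u$.
\end{proof}

\begin{proof}[Proof that {\rm(b)} and {\rm(c)} are equivalent]
Decompose the $\pi_q$ into cyclic groups. By Lemma~\ref{algebra}(i), condition (b) says that
$X$ is $(\ZZ,r)$-small and $(\ZZ/p,r_p)$-small for every $p$. The first property is (1*), by
Lemma~\ref{algebra}(iii).

Let $B$ be a finitely generated subgroup of an abelian group $H$. The quotient $H/B$ is
$p$-divisible exactly when $B+pH=H$. This holds for all sufficiently large $B$ if $H/pH$ is
finite, and for no $B$ otherwise. When it holds, $(H/B)_{(p)}$ is divisible, so it is the sum
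of a rational vector space and $\dim_{\ZZ/p}(H/B)[p]$ copies of $\ZZ/p^\infty$. The exact
sequence
\[ B[p]\to H[p]\to(H/B)[p]\to B/pB \]
shows that this dimension is finite exactly when $H[p]$ is finite. Only finitely many primes
have $r_p\ne-\infty$, so one choice of $B_i$ serves for all of them. By
Lemma~\ref{algebra}(iv) the second property is therefore (2), and the $B_i$ may be enlarged
at will.
\end{proof}

\begin{proof}[Proof that {\rm(b)} implies {\rm(a)}]
As $Y$ is simple, it has Postnikov stages $Y_0=*,\ Y_1,\dots,Y_n\simeq Y$, where $Y_q$ is the
homotopy fibre of a map $Y_{q-1}\to K(\pi_q,q+1)$. Each $K(\pi_q,q)^X$ has CW type by
Proposition~\ref{EM}. Apply Lemma~\ref{closure}(ii) to the stages in turn.
\end{proof}

It remains to prove that (a) implies (b). We fix $X$ and argue by induction on $n$, for all
$Y$ at once. For $n=0$ there is nothing to prove. Let $n\ge1$ and let $Y^X$ have CW type.

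\begin{step}\label{one}
The complex $X$ is $(\pi_q,q-1)$-small for every $q\ge1$.
\end{step}

\begin{proof}
For $q=1$ this holds because $X$ is connected. The base component $\Omega_0Y$ of $\Omega Y$ is
an H-space of CW type, hence simple, and its homotopy vanishes above degree $n-1$. The space
$(\Omega_0Y)^X$ is a union of path components of $(\Omega Y)^X$, so it has CW type by
Lemma~\ref{closure}(i). The inductive hypothesis gives the assertion for $q\ge2$.
\end{proof}

\begin{step}\label{two}
For each connected cover $Y\langle q\rangle$ of $Y$, the space $Y\langle q\rangle^X$ has CW
type.
\end{step}

\begin{proof}
Here $Y\langle0\rangle=Y$, and $Y\langle q\rangle$ is the homotopy fibre of the canonical map
$Y\langle q-1\rangle\to K(\pi_q,q)$. By Step~\ref{one} and Proposition~\ref{EM}, the space
$K(\pi_q,q-1)^X$ has CW type. Apply Lemma~\ref{closure}(ii) repeatedly.
\end{proof}

\begin{step}
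The complex $X$ is $(\pi_q,q)$-small for every $q\ge1$.
\end{step}

\begin{proof}
This is trivial for $q>n$, and we descend on $q$. Assume that $X$ is $(\pi_j,j)$-small for
all $j>q$. If one of these $\pi_j$ is infinite, then $X$ is $(\ZZ,q+1)$-small and
Lemma~\ref{algebra}(ii) finishes the proof. Otherwise let $m$ be the order of
$\bigoplus_{j>q}\pi_j$. By Lemma~\ref{algebra}(i),
\begin{equation*}\tag{\dag}
X\text{ is $(\ZZ/p^b,q)$-small for all primes $p\mid m$ and all $b\ge1$.}
\end{equation*}
By Step~\ref{one} we only have to show that $H^q(X;\pi_q)$ is finitely generated.

Put $E=Y\langle q-1\rangle$ and $K=K(\pi_q,q)$. Lemma~\ref{lift} provides maps
$K\xrightarrow{u}E\xrightarrow{\iota}K$ whose composite is homotopic to multiplication by
some $m^a$. By Step~\ref{two}, the path component of the constant map $u(0)$ is open in
$E^X$. A basic neighbourhood of this map involves finitely many compact subsets of $X$, and
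these lie in a finite subcomplex $L$. Thus every map $X\to E$ that sends $L$ to $u(0)$ is
nullhomotopic.

Let $x\in H^q(X;\pi_q)$ restrict to zero on $L$. By homotopy extension, $x$ is represented by
a map $f\colon X\to K$ with $f(L)=0$. Then $uf$ is nullhomotopic, and so is $\iota uf$, which
represents $m^ax$. Hence $m^a$ annihilates the kernel of
\[ H^q(X;\pi_q)\to H^q(L;\pi_q). \]
The target is finitely generated. So it suffices to show that only finitely many elements of
$H^q(X;\pi_q)$ are annihilated by $m^a$, and we check this on each cyclic summand of $\pi_q$.
For $\ZZ$, these elements form the Bockstein image of $H^{q-1}(X;\ZZ/m^a)$, which is finite by
(\dag). For $\ZZ/p^b$ with $p\mid m$, the whole cohomology group is finite by (\dag). For
$\ZZ/p^b$ with $p\nmid m$, multiplication by $m^a$ is bijective.
\end{proof}

This proves (b) and completes the proof of Theorem~\ref{main}.

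\begin{example}
Let $X=M(\ZZ/p^\infty,k)$ with $k\ge2$. Its cohomology with finite coefficients is finite,
and its only nonzero reduced integral cohomology group is $H^{k+1}(X;\ZZ)$, the $p$-adic
integers. Hence $Y^X$ has CW type exactly when $r\le k$. For $r=k+1$ this complex satisfies
(2) and the weaker form of (1*), so it lies between the general necessary conditions and the
sufficient conditions of \cite[Chapter 5]{smrekar}.
\end{example}

\end{document}
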